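\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Tangent cones of Schubert varieties and pattern containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjectures of Li and Yong on tangent cones of Schubert varieties in type $A$: such a cone can be non-reduced, it can fail to be Cohen--Macaulay, and its $h$-polynomial can have negative coefficients. In our examples, occurrences of a permutation pattern give minimal equations of the cone, and their degrees show that the regularity of tangent cones grows faster than every polynomial. We also show that almost every Schubert variety has a point where the $h$-polynomial has a negative coefficient.
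\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Much of the work on multiplicities of Schubert varieties goes through their tangent cones. Let $\cB_+,\cB_-\subset GL_n(\C)$ be the upper and lower triangular subgroups. For $v\le w$ in $S_n$, let $X_w=\overline{\cB_+w\cB_+}/\cB_+$, and let $G_{v,w}$ be the associated graded ring of the local ring of $X_w$ at the point $v\cB_+$. The \emph{tangent cone} is $\Spec G_{v,w}$. The \emph{$h$-polynomial} $H_{v,w}$ is defined by
$$\sum_{d\ge0}\dim(G_{v,w})_d\,q^d=\frac{H_{v,w}(q)}{(1-q)^{\ell(w)}},$$
so that $H_{v,w}(1)$ is the multiplicity. We write $\reg$ for Castelnuovo--Mumford regularity.

\begin{conjecture}[\cite{LY1,LY2,Yong}]\label{conj:LY}
Let $v'\le v\le w$ in $S_n$.
\begin{enumerate}
\item[(a)] The ring $G_{v,w}$ is reduced and Cohen--Macaulay.
\item[(b)] Both $H_{v,w}$ and $H_{v',w}-H_{v,w}$ have nonnegative coefficients.
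\item[(c)] We have $\reg G_{v,w}\le\reg G_{v',w}$, and $\reg G_{v,w}=O(n^2)$.
\end{enumerate}
\end{conjecture}

Part (b) is the main conjecture of Li and Yong in \cite{LY2}, where the Cohen--Macaulay statement is recorded as folklore. Part (a) would follow from their Gr\"obner degeneration conjectures in \cite{LY1}, and part (c) is due to Yong \cite{Yong}. These papers treat the case where $w$ avoids $3412$. Part (a) also holds whenever the Kazhdan--Lusztig ideal is homogeneous in the standard grading \cite{WY2}. See \cite{WY3} for a survey. We know of no earlier counterexample to any of the three parts. In this paper we show that every assertion in Conjecture~\ref{conj:LY} is false (Sections~\ref{sec:main} and~\ref{sec:h}), and that (a) and (b) fail for almost all $w$ (Section~\ref{sec:typical}).

A related quantity is the multiplicity of a matrix Schubert variety at the zero matrix. For a permutation $u$, this is the number $\nu_u$ of RC-graphs of $u$ \cite{BB,KM}. Write $p_\pi(u)$ for the number of occurrences of a pattern $\pi$ in $u$. Weigandt \cite{Wei} proved that $\nu_u\ge1+p_{132}(u)$, and Gao \cite{Gao} added the term $p_{1432}(u)$. Gao's method is to build new objects from the occurrences of a pattern, and to prove them distinct by recovering from each object the place where it was built. The count in Theorem~\ref{thm:main}(2) has the same form, at a different point of the same variety, with equations of the tangent cone as the objects. The negative coefficients come from relations among these equations, which we compute by the Koszul complex methods of elimination theory \cite{Jou,Wey}.

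The closest earlier phenomenon that we know is the non-reducedness of some diagonal Gr\"obner degenerations of matrix Schubert varieties, studied by Klein and Weigandt \cite{KW}. Products of commuting simple transpositions serve as examples there too, but those degenerations are not tangent cones.

We now describe our permutations. Let $w_0$ be the longest element of $S_n$.

\begin{definition}\label{def:family}
Fix $k\ge2$ and $m\ge1$. Put $r=2k-1$ and $n_i=k+ir$ for $0\le i\le m$, and let $n\ge n_m+k$. In $S_n$, set
$$u=s_{n_0}s_{n_1}\cdots s_{n_m},\qquad x=\prod_{i=1}^k(i,\ n_m+i),\qquad w=w_0u,\qquad v=w_0x.$$
\end{definition}

The preimage of $w_0X_w$ in $GL_n$ is $\overline{\cB_-u\cB_+}\cap GL_n$. By Fulton's theorem \cite{Ful}, its prime ideal is generated by the minors attached to the essential set of $u$, and its codimension is $\ell(u)=m+1$. The Rothe diagram of $u$ consists of the boxes $(n_i,n_i)$. So these generators are the northwest principal minors of sizes $n_0,\dots,n_m$. They all vanish at the permutation matrix of $x$, and hence $v\le w$.

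Call two graded rings \emph{stably isomorphic} if they become isomorphic after adjoining variables of degree one to each. This relation preserves the $h$-polynomial, the regularity, the difference $\dim-\depth$, the multiplicities of irreducible components, and the numbers of minimal equations in each degree $d\ge2$. The map $GL_n\to GL_n/\cB_+$ is locally trivial with smooth fibers. Thus $G_{v,w}$ is stably isomorphic to the coordinate ring of the tangent cone, at $x$, of the scheme defined by the $m+1$ minors.

\begin{example}\label{ex:origin}
An RC-graph of $u$ has one crossing on each of the diagonals $n_0,\dots,n_m$, and simple ladder moves \cite{BB,Gao} slide these crossings independently. Counting RC-graphs by the number of moves needed to reach them from the bottom RC-graph gives $\prod_i(1+q+\dots+q^{n_i-1})$, a polynomial of degree $p_{132}(u)$.

Suppose that $n\ge2n_m$. The northwest $n_m\times n_m$ block of $w_0$ is zero, so at $w_0$ the minors form a homogeneous complete intersection. Therefore $H_{\id,w}$ is the product above, and
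$$\reg G_{\id,w}=\sum_{i=0}^m(n_i-1)=p_{132}(u).$$
Thus nothing goes wrong at the most singular point of $X_w$.
\end{example}

\section{The main theorem}\label{sec:main}
Let $f_k$ be the number of standard Young tableaux of $k\times k$ square shape, so that $f_2=2$ and $f_3=42$. Let $\pi_s=2143\cdots(2s)(2s-1)$. An occurrence of $\pi_s$ in $u$ is a choice of $s$ of the $m+1$ inversions of $u$. We call it \emph{anchored} if it uses the leftmost inversion.

\begin{theorem}\label{thm:main}
Let $u,v,w$ be as in Definition~\ref{def:family}.
\begin{enumerate}
\item If $m=k^2-1$, then $\Spec G_{v,w}$ has an irreducible component of multiplicity $f_k$.
\item The number of minimal equations of $G_{v,w}$ of degree at least $2kf_k$ is at least $\binom{m}{k^2}$, the number of anchored occurrences of $\pi_{k^2+1}$ in $u$.
\item If $k=2$ and $m=5$, then
\begin{align*}
H_{v,w}(q)={}&(1+q)(1+q+q^2)^5+5q^{10}+6q^{11}+2q^{12}+q^{13}\\
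&+15q^{19}+15q^{20}-5q^{21}-5q^{22}-4q^{23}-4q^{24}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:19}
The smallest case of (1) lies in $S_{13}$. The smallest case of (3) lies in $S_{19}$, where the two permutations are
\begin{align*}
w^\circ&=19,17,18,16,14,15,13,11,12,10,8,9,7,5,6,4,2,3,1,\\
v^\circ&=2,1,17,16,15,14,13,12,11,10,9,8,7,6,5,4,3,19,18.
\end{align*}
\end{example}

\begin{corollary}\label{cor:false}
Every assertion in Conjecture~\ref{conj:LY} is false. Moreover, there is $c>0$ such that for all large $n$ some pair $v\le w$ in $S_n$ satisfies $\reg G_{v,w}\ge\exp(c\,n^{2/3}\log n)$.
\end{corollary}
\begin{proof}
By (1), $G_{v,w}$ need not be reduced. By (3), the polynomial $H_{v^\circ,w^\circ}$ has a negative coefficient, so $G_{v^\circ,w^\circ}$ is not Cohen--Macaulay. Since $H_{w^\circ,w^\circ}=1$, the difference $H_{v^\circ,w^\circ}-H_{w^\circ,w^\circ}$ has a negative coefficient too.

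Now take $m=k^2$. By (2), $\reg G_{v,w}\ge2kf_k-1$. For $k=3$ and $n=96$ this bound is $251$, whereas $\reg G_{\id,w}=245$ by Example~\ref{ex:origin}. In general $n_m+k\le2k^3$, and the hook length formula gives $f_k\ge(k^2)!/(2k)^{k^2}\ge(k/2e)^{k^2}$. Choosing $k=\lfloor(n/2)^{1/3}\rfloor$ proves the last claim.
\end{proof}

The proof of Theorem~\ref{thm:main} begins with a simpler model of the tangent cone. Let $P,N_1,\dots,N_m$ be $k\times k$ matrices of independent variables, and set
$$A=\C[N_1,\dots,N_m],\qquad R=A[P],$$
$$I=\big(\det P,\ \det(P-N_1),\ \dots,\ \det(P-N_m)\big)\subset R.$$
Give the entries of $P$ \emph{weight} $1$ and the entries of the $N_i$ weight $2$. Let $\init I$ be the ideal spanned by the lowest weight parts of the elements of $I$.

The ideal $I$ is homogeneous for the ordinary degree, and a monomial of degree $d$ and $P$-degree $e$ has weight $2d-e$. So $\init I$ is also spanned by the parts of top $P$-degree of the elements of $I$. Let $F_e\subset R/I$ be the image of the polynomials of $P$-degree at most $e$. Then
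\begin{equation}\label{eq:gr}
R/\init I=\bigoplus_{e\ge0}F_e/F_{e-1},\qquad(\init I)\cap A=I\cap A.
\end{equation}

Next let $B_i$ and $C_i$, for $1\le i\le m$, be matrices of variables of sizes $k\times r$ and $r\times k$. Let $S=\C[P,B_1,C_1,\dots,B_m,C_m]$ have the standard grading. The substitution $N_i=B_1C_1+\dots+B_iC_i$ is a map $R\to S$ that takes weight to degree.

\begin{lemma}\label{lem:model}
The ring $S$ is a graded free $R$-module, and $G_{v,w}$ is stably isomorphic to $S/(\init I)S$.
\end{lemma}
\begin{proof}
Consider the locus $B_iC_i=0$ in the space of pairs $(B_i,C_i)$. Its part where $C_i$ has rank $a$ has codimension
$$(r-a)(k-a)+ka=k^2+(k-a)(r-k-a)\ge k^2,$$
because $r=2k-1$. Hence the entries of $P,B_1C_1,\dots,B_mC_m$ form a homogeneous regular sequence in $S$. It follows that $S$ is free over $R$ with a homogeneous basis $\{e_\beta\}$. The lowest degree part of an element $\sum g_\beta e_\beta$ of $IS=\bigoplus Ie_\beta$ is a sum of terms $g'_\beta e_\beta$, where $g'_\beta$ is the lowest weight part of $g_\beta$. So the tangent cone of $\Spec S/IS$ at the origin has ideal $(\init I)S$.

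Write the northwest $n_m\times n_m$ block of a matrix near $x$ as $\left(\begin{smallmatrix}P&B'\\C'&D\end{smallmatrix}\right)$, with $P$ of size $k\times k$. At $x$ the blocks $P,B',C'$ vanish and $D$ is the identity. Near $x$ we can factor $D=LU$, with $L$ lower unitriangular and $U$ upper triangular. Replacing $B',C'$ by $B=B'U^{-1}$ and $C=L^{-1}C'$ is a change of local coordinates. Cut $B$ into blocks $B_i$ of $r$ columns, and $C$ into blocks $C_i$ of $r$ rows. By the Schur complement formula, the principal minor of size $n_i$ is a unit times
$$\det(P-B_1C_1-\dots-B_iC_i).$$
So near $x$ our scheme is the product of $\Spec S/IS$ with a smooth variety.
\end{proof}

\begin{lemma}\label{lem:count}
For general complex matrices $N_1,\dots,N_m$, the equations
$$\det P=\det(P-N_1)=\dots=\det(P-N_m)=0$$
define $f_k$ reduced points if $m=k^2-1$, and have no solution if $m=k^2$.
\end{lemma}
\begin{proof}
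The Grassmannian of $k$-planes in $\C^{2k}$ has dimension $k^2$ and degree $f_k$. For a $k$-plane $W$, the planes that meet $W$ nontrivially form a hyperplane section $\sigma(W)$. By Kleiman's transversality theorem \cite{Kle}, for general planes $W_\infty,W_0,\dots,W_m$ any $k^2$ of these divisors meet in $f_k$ reduced points, and any $k^2+1$ of them have empty intersection.

The group $GL_{2k}$ is transitive on pairs of complementary $k$-planes. So we may take $W_0=\C^k\oplus0$ and $W_\infty=0\oplus\C^k$, keeping the other planes general. The complement of $\sigma(W_\infty)$ consists of the graphs of matrices $P$. In this chart, the divisor attached to the graph of $N$ has equation $\det(P-N)=0$.
\end{proof}

\begin{example}\label{ex:CM}
For $k=2$, write $\det(P-N)=\det P-\langle P,N\rangle+\det N$, where $\langle\,,\rangle$ is a nondegenerate symmetric pairing. Let $m=4$ and $N_0=0$. The numbers $\det(N_a-N_b)$ form the Gram matrix of the five vectors $(1,N_a,\det N_a)\in\C^6$ for a nondegenerate form. If $P$ solves the five equations, these vectors are all orthogonal to the isotropic vector $(1,P,\det P)$. So the Cayley--Menger determinant
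$$\det\big(\det(N_a-N_b)\big)_{0\le a,b\le4}$$
vanishes. This equation has weight $20$ and does not involve $P$. It is the model for the equations constructed next.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Let $m=k^2-1$, and let $K$ be the fraction field of $A$. By Lemma~\ref{lem:count}, $(R/I)\otimes_AK$ has dimension $f_k$ over $K$. By \eqref{eq:gr}, so does $(R/\init I)\otimes_AK$. The latter ring is graded by $P$-degree, so it is local, and its maximal ideal is generated by the entries of $P$. The same holds after extending $K$ to the field of rational functions in the $B_i$ and $C_i$. Thus $\{P=0\}$ is a component of $\Spec S/(\init I)S$ of multiplicity $f_k$. This proves (1).

For (2), we build one equation from each anchored occurrence and then recover the occurrence from its equation. Put $s=k^2$ and assume $m\ge s$, as otherwise there is nothing to prove. Write $J_m=I\cap A$ to show the dependence on $m$.

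By Lemma~\ref{lem:count}, the homogeneous ideal $J_s$ is nonzero. Choose a nonzero homogeneous $\rho\in J_s$ of least degree. It vanishes at every $(N_1,\dots,N_s)$ for which the $s+1$ equations have a solution. Fix general $N_1,\dots,N_{s-1}$, and let $P_1,\dots,P_{f_k}$ be the solutions of the first $s$ equations. Then $\rho$ becomes a nonzero polynomial in $N_s$, divisible by each irreducible polynomial $\det(P_a-N_s)$. These factors are pairwise non-proportional, since $\det(P_a-N_s)$ vanishes to order $k$ only at $N_s=P_a$. Hence $\rho$ has degree at least $kf_k$ and weight at least $2kf_k$.

An anchored occurrence of $\pi_{s+1}$ is a subset $O=\{o_1<\dots<o_s\}$ of $\{1,\dots,m\}$. Attach to it the equation
$$\rho_O=\rho(N_{o_1},\dots,N_{o_s})\in J_m.$$
Let $\phi_O$ be the substitution that sends $N_{o_t}$ to $N_t$ and every other $N_i$ to $0$. It sends each generator of $I$ to a generator of the corresponding ideal for $s$, so $\phi_O(J_m)\subset J_s$. Clearly $\phi_O(\rho_O)=\rho$. If $O'\ne O$, then $\phi_O(\rho_{O'})$ is $\rho$ evaluated at some zero matrices and at most $s-1$ independent matrices. The corresponding system has at most $s$ distinct equations, so it is generically solvable by Lemma~\ref{lem:count}. Therefore $\phi_O(\rho_{O'})=0$.

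Write $\m_A,\m_R,\m_S$ for the ideals generated by the variables. Suppose that $\sum c_O\rho_O\in\m_R\init I$, with $c_O\in\C$. Taking the part of $P$-degree $0$ and using \eqref{eq:gr} gives $\sum c_O\rho_O\in\m_AJ_m$. Applying $\phi_O$ and using the minimality of $\deg\rho$ gives $c_O=0$. So the $\rho_O$ are linearly independent in $\init I/\m_R\init I$. Since $S$ is free over $R$, this space equals $(\init I)S/\m_S(\init I)S$. Lemma~\ref{lem:model} completes the proof.
\end{proof}

\section{Negative coefficients}\label{sec:h}
In this section we prove Theorem~\ref{thm:main}(3), so $k=2$ and $m=5$. This is the first case with more than one anchored occurrence of $\pi_5$. In the notation of Example~\ref{ex:CM},
$$I=\big(\det P,\ \langle P,N_i\rangle-\det N_i\ \ (1\le i\le5)\big).$$

Introduce a variable $z$ of weight $-1$, and put
$$\ell_i=\langle P,N_i\rangle-z\det N_i.$$
These forms have weight $3$. They are linear in the four entries of $P$ and $z$, which we call $\xi_1,\dots,\xi_5$. Write $\ell_i=\sum_a\Psi_{ia}\xi_a$, where $\Psi$ is a $5\times5$ matrix over $A$, and let $\Delta=\det\Psi$. Introduce also variables $\eta_1,\dots,\eta_5$ of weight $9$. Define two subschemes of $\PP^4\times\Spec A$, with homogeneous coordinates $\xi$ and $\eta$ respectively:
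$$Z=\{\Psi\xi=0\},\qquad Z'=\{\eta\Psi=0\}.$$
Since $\Psi_{ia}$ has weight $3-\wt\xi_a$, the equations of $Z'$ have weights $11,11,11,11,13$, and $\Delta$ has weight $12$. For $e\in\mathbb{Z}$, set
$$\Gamma_e=H^0(Z,\cO(e)),\qquad\Gamma'_e=H^0(Z',\cO(e)).$$
These are finitely generated $A$-modules, graded by weight.

\begin{lemma}\label{lem:flop}
The schemes $Z$ and $Z'$ are complete intersections of dimension $19$. Moreover $\Gamma_0=A/(\Delta)$, and $\Gamma_{-e}\cong\Gamma'_e$ as graded $A$-modules for all $e$.
\end{lemma}
\begin{proof}
Up to a fixed change of basis, row $i$ of $\Psi$ is $\theta(N_i)$, where $\theta(N)=(N,\det N)\in\C^5$. The coordinates of $\theta$ are linearly independent functions, so $\Delta\ne0$.

If $\Lambda\subset\C^5$ is a subspace of dimension at most $3$, then $\dim\theta^{-1}(\Lambda)\le2$. Indeed, otherwise $\Lambda$ would be a $3$-dimensional subspace inside the image of $\theta$. Then $\det$ would be linear, and hence zero, on a $3$-dimensional space of $2\times2$ matrices. This is impossible for a nondegenerate quadratic form in four variables.

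Now let $c\ge2$. A matrix $\Psi$ of corank $c$ has $5-c$ rows that span the other $c$. So the locus of corank $c$ has dimension at most $4(5-c)+2c=20-2c$. Its preimages in $Z$ and $Z'$ have fibers $\PP^{c-1}$, so they have dimension at most $17$.

Let $V$ be the open subscheme of $\Spec A/(\Delta)$ where $\Psi$ has rank $4$. Near a point of $V$, row and column operations reduce $\Psi$ to $\mathrm{diag}(1,1,1,1,\Delta)$. Thus $Z$ and $Z'$ both map isomorphically onto $V$ over this locus. Each of them therefore has dimension $19$, and is cut out by five equations in a smooth variety of dimension $24$.

So $Z$, $Z'$ and $\Spec A/(\Delta)$ are Cohen--Macaulay of pure dimension $19$, and in each of them the complement of $V$ has codimension at least $2$. Sections of line bundles on all three can therefore be computed on $V$. In particular $\Gamma_0=A/(\Delta)$.

On $V$, the adjugate of $\Psi$ has rank one. Its columns are proportional to $\xi$ and its rows are proportional to $\eta$. Hence $(\adj\Psi)_{ai}/(\xi_a\eta_i)$ is independent of $a$ and $i$, and it is a nowhere vanishing section of $\cO_Z(-1)\otimes\cO_{Z'}(-1)$ on $V$. It has weight $0$, because $(\adj\Psi)_{ai}$ has weight $9+\wt\xi_a$. Its powers give the isomorphisms $\Gamma'_e\cong\Gamma_{-e}$.
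\end{proof}

Write the Hilbert series of $\Gamma_e$ as $\gamma_e(q)/(1-q^2)^{20}$, and put
$$\Pi(t)=(1-tq)^4(1-tq^{-1}).$$

\begin{lemma}\label{lem:gamma}
For $e\ge0$, the map $A[P,z]_e\to\Gamma_e$ from forms of degree $e$ in $\xi$ is surjective. Furthermore,
$$\sum_{e\ge0}\gamma_et^e=\frac{(1-tq^3)^5}{\Pi(t)}-q^{12},$$
$$\gamma_{-1}=5q^9-4q^{11}-q^{13},\qquad\gamma_{-2}=15q^{18}-20q^{20}+q^{22}+4q^{24}.$$
\end{lemma}
\begin{proof}
The Koszul complex resolves $\cO_Z(e)$ by sums of the sheaves $\cO(e-i)$, for $0\le i\le5$. If $e\ge1$, then $e-i\ge-4$, so these sheaves have no higher cohomology and the resolution stays exact on global sections. This gives surjectivity, and shows that $\gamma_e$ is the coefficient of $t^e$ in $(1-tq^3)^5/\Pi(t)$. For $e=0$, Lemma~\ref{lem:flop} gives surjectivity and $\gamma_0=1-q^{12}$.

The same argument applies to $Z'$. Together with Lemma~\ref{lem:flop}, it shows that for $e\ge1$ the polynomial $\gamma_{-e}$ is the coefficient of $t^e$ in
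$$\frac{(1-tq^{11})^4(1-tq^{13})}{(1-tq^9)^5}.$$
Expanding to second order gives the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $Y\subset Z$ be defined by $\det P=0$. Every fiber of $Z\to\PP^4$ is a product of five hypersurfaces in $\C^4$, so it has dimension $15$. Hence $\dim Y=18$ and $\dim(Y\cap\{z=0\})=17$. As $Z$ is Cohen--Macaulay, $\det P$ is a nonzerodivisor on $\cO_Z$ and $z$ is a nonzerodivisor on $\cO_Y$.

The chart $z\ne0$ of $Y$ is $\Spec R/I$. So setting $z=1$ embeds $H^0(Y,\cO(e))$ in $R/I$, and identifies the image of $A[P,z]_e$ with $F_e$. By Lemma~\ref{lem:gamma} and the exact sequence
$$0\to\cO_Z(e-2)\xrightarrow{\ \det P\ }\cO_Z(e)\to\cO_Y(e)\to0,$$
we obtain
$$F_e\cong\Gamma_e/(\det P)\,\Gamma_{e-2}\qquad(e\ge0).$$
Grade $F_e$ by weight using this isomorphism. Its Hilbert series then has numerator $\gamma_e-q^2\gamma_{e-2}$. The inclusion $F_{e-1}\subset F_e$ is multiplication by $z$, of weight $-1$. By \eqref{eq:gr}, the Hilbert series of $R/\init I$, with $t$ recording $P$-degree and $q$ recording weight, is
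$$\frac{1-tq^{-1}}{(1-q^2)^{20}}\sum_{e\ge0}(\gamma_e-q^2\gamma_{e-2})t^e=\frac{\mathcal K(t,q)}{(1-tq)^4(1-q^2)^{20}}.$$
Here Lemma~\ref{lem:gamma} gives
$$\mathcal K(t,q)=(1-t^2q^2)(1-tq^3)^5-\Pi(t)\big[(1-t^2q^2)q^{12}+tq^2\gamma_{-1}+q^2\gamma_{-2}\big].$$

Since $S$ is free over $R$, the Hilbert series of $S/(\init I)S$ is $\mathcal K(1,q)/(1-q)^{\dim S}$. The ideal has codimension $6$, so Lemma~\ref{lem:model} gives $H_{v,w}=\mathcal K(1,q)/(1-q)^6$. Using $\Pi(1)=-q^{-1}(1-q)^5$, we find
$$H_{v,w}=(1+q)(1+q+q^2)^5+\frac{E(q)}{q(1-q)},$$
where
$$E(q)=5q^{11}+q^{12}-4q^{13}-q^{14}-q^{15}+15q^{20}-20q^{22}+q^{24}+4q^{26}.$$
The partial sums of the coefficients of $E$ are $5,6,2,1$ in degrees $11$ to $14$, and $15,15,-5,-5,-4,-4$ in degrees $20$ to $25$. They vanish in all other degrees. This is the claimed formula.
\end{proof}

\begin{remark}
The coefficient of $t^0$ in $\mathcal K$ describes $A/J_5$. With $y=q^2$, it equals
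$$1-y^6-15y^{10}+20y^{11}-y^{12}-4y^{13}.$$
The term $y^6$ comes from $\Delta$. The next term counts fifteen equations of the same degree as the one in Example~\ref{ex:CM}, and the remaining terms come from their syzygies. This polynomial vanishes to order exactly two at $y=1$, as it should for an image of codimension two. The multiplicity of $X_{w^\circ}$ at $v^\circ$ is $H_{v^\circ,w^\circ}(1)=512$.
\end{remark}

\section{Consecutive patterns and typical Schubert varieties}\label{sec:typical}
We finish with a second lower bound by pattern occurrences, which applies to all permutations. Recall $v^\circ,w^\circ\in S_{19}$ from Example~\ref{ex:19}. A \emph{window} of $w\in S_n$ is a set of $19$ consecutive positions whose entries form the pattern $w^\circ$.

\begin{theorem}\label{thm:typical}
If $w\in S_n$ has $t$ disjoint windows, then some $v\le w$ satisfies
$$H_{v,w}=(H_{v^\circ,w^\circ})^t\qquad\text{and}\qquad\dim G_{v,w}-\depth G_{v,w}\ge t.$$
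Consequently there is $c>0$ such that all but an exponentially small fraction of the permutations $w\in S_n$ have both of the following properties:
\begin{enumerate}
\item $H_{v,w}$ has a negative coefficient for some $v\le w$;
\item $\dim G_{v,w}-\depth G_{v,w}\ge cn$ for some $v\le w$.
\end{enumerate}
\end{theorem}

The first statement is a parabolic instance of the interval pattern principle of Woo and Yong \cite{WY1}. We include the short argument.

\begin{proof}
Let $W'\cong(S_{19})^t$ be the standard parabolic subgroup that permutes the positions within each window, and let $\mathcal P\supset\cB_+$ be the corresponding subgroup of $GL_n$. Write $w=yw'$, where $y$ is minimal in $wW'$. Then $w'=(w^\circ,\dots,w^\circ)$. Put $v'=(v^\circ,\dots,v^\circ)$ and $v=yv'$.

The image of $X_w$ in $GL_n/\mathcal P$ is the closure of the cell of $y$. So the part of $X_w$ over that cell is open in $X_w$. For $z\in W'$ we have $yz\le yw'$ exactly when $z\le w'$. Hence this open part is isomorphic to $\C^{\ell(y)}\times(X_{w^\circ})^t$, with $v$ corresponding to $(0,v')$. Therefore $G_{v,w}$ is stably isomorphic to the $t$-th tensor power of $G_{v^\circ,w^\circ}$. Under tensor products, $h$-polynomials multiply while dimensions and depths add. Since $G_{v^\circ,w^\circ}$ is not Cohen--Macaulay, the first statement follows.

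In a uniformly random permutation, $\lfloor n/19\rfloor$ fixed disjoint intervals of length $19$ are windows independently, each with probability $1/19!$. By Chernoff's bound, at least $cn$ of them are windows outside an event of exponentially small probability. Using one window gives (1), and using all of them gives (2).
\end{proof}

\begin{remark}
We do not claim that $S_{13}$ and $S_{19}$ are the smallest groups in which these phenomena occur, or that the exponent in Corollary~\ref{cor:false} is optimal. We also leave open the problem of a positive rule for the multiplicities $H_{v,w}(1)$. By Theorem~\ref{thm:main}(1), such a rule cannot come in general from a squarefree Gr\"obner degeneration of the tangent cone.
\end{remark}

\end{document}
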